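\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[inner=3cm,outer=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Strong diamagnetism in three dimensions]{Strong diamagnetism for general three-dimensional domains}
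\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Neumann or Robin Laplacian with a constant magnetic field on a bounded domain of $\R^2$ or $\R^3$. If the boundary is $C^1$, we prove that the lowest eigenvalue increases with the field when the field is large, and we give asymptotic bounds on its slope that are optimal in the Neumann case. In dimension three, monotonicity was known only under generic geometric assumptions and for the ball. It follows that the third critical field of superconductivity is well defined without such assumptions. We also show that monotonicity fails for a Lipschitz domain homeomorphic to a ball, and we prove a differential inequality that holds at every field strength in convex planar domains.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and context}

Much of the spectral theory of magnetic Laplacians on domains comes from one question: does a superconductor become normal at a single value of the applied field, or can superconductivity disappear and come back? Fournais and Helffer reduced this question to the monotonicity, for large $B$, of the lowest Neumann eigenvalue $\lambda_1(B)$ in a constant field of intensity $B$ (see \cite{FH09,FH10}). This property is called \emph{strong diamagnetism}. It may fail for variable fields, see \cite{Erdos,FPS}.

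The difficulty is visible in the work of Benedetto, Fermanian Kammerer, Raymond and Vacelet \cite{BFRV}, which is our starting point. Improving on \cite{FLRV}, they use superadiabatic projectors to reduce the magnetic Robin Laplacian of a smooth planar domain to effective operators on the boundary. These operators act on functions twisted by the total flux $B|\Omega|$. The flux makes the eigenvalues oscillate. At the bottom of the spectrum, the oscillating term is bounded, whereas the leading term is linear in $B$, but their derivatives have the same size.

The known proofs of strong diamagnetism therefore go in one of two ways. Either one shows that the ground states avoid a part of the boundary, so that the flux can be gauged away, or one expands $\lambda_1(B)$ modulo $o(1)$. For smooth planar domains this alternative is exhaustive, the second case being that of the disc \cite{FH07}. Polygons are studied in \cite{BF07}, under a spectral assumption on the corners recently proved for all convex angles in \cite{KS26}. In dimension three, the ground states concentrate near the part of the boundary where the field is tangent \cite{LP00,HM04}. In general this set is not a curve, and no effective operator is known on it. Strong diamagnetism is proved in \cite{FH09} when this set is a regular curve satisfying generic conditions, and in \cite{FP11} for the ball, by an expansion in powers of $B^{1/6}$. To our knowledge, the general case has remained open, even for smooth strictly convex bodies.

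In the present article we settle it. We bound the effect of the flux by an exact inequality, after which only the leading order of the spectral asymptotics is needed.

\subsection{Strong diamagnetism}

Let $d\in\{2,3\}$. For $Z\in\R^d$ we write $Z^\perp=(-Z_2,Z_1,0)$, the last entry being omitted when $d=2$. The potential $\F(x)=\frac12x^\perp$ generates a unit magnetic field, which is vertical when $d=3$. Given a bounded Lipschitz domain $\Omega\subset\R^d$, $\gamma\in[0,+\infty)$ and $B>0$, we consider
\[
Q_B(u)=\int_\Omega|(-i\nabla-B\F)u|^2+\gamma\sqrt B\int_{\partial\Omega}|u|^2,\qquad u\in H^1(\Omega).
\]
The Neumann case is $\gamma=0$. With $h=1/B$, the form $h^2Q_B$ is the one used in \cite{BFRV,FLRV}. We denote by $\lambda_1(B)\leq\lambda_2(B)\leq\dots$ the eigenvalues of $Q_B$, and we set
\[
\Lambda_n(B)=\lambda_1(B)+\dots+\lambda_n(B).
\]
These functions are piecewise analytic. Throughout, $\Lambda_n'(B)$ and $\lambda_1'(B)$ stand for either one-sided derivative, and the estimates hold for both.

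Let $\mu(\sigma)$ be the lowest eigenvalue of the de Gennes operator $-\partial_t^2+(t-\sigma)^2$ on $\R_+$, with the condition $v'(0)=\gamma v(0)$. It has a unique minimum, at a point $\sigma_0$, and we set
\[
\Theta=\Theta(\gamma)=\mu(\sigma_0),\qquad \delta=\delta(\gamma)=\tfrac12\mu''(\sigma_0).
\]
We have (see Appendix~\ref{app})
\begin{equation}\label{eq:constants}
\tfrac12<\Theta<1\quad\text{and}\quad0<\delta<1,\qquad\text{so that}\quad\Theta-\tfrac\delta2>0.
\end{equation}

Our only hypothesis on $\Omega$ involves two parameters $\eps,R>0$.

\begin{assumption}\label{as:flat}
For all $p\in\partial\Omega$, there exist a unit vector $\nu$ and an $\eps$-Lipschitz function $g$ on the hyperplane orthogonal to $\nu$, with $g(0)=0$, such that $\Omega$ coincides with
\[
\{p+y+t\nu:\ y\cdot\nu=0,\ t>g(y)\}
\]
in the open ball of center $p$ and radius $R$.
\end{assumption}

The main result of this article is the following.

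\begin{theorem}\label{thm:main}
Let $\gamma\geq0$, $n\geq1$ and $\eta>0$. There exists $\eps>0$, depending only on $\gamma$, $n$ and $\eta$, such that the following holds. If $\Omega$ satisfies Assumption~\ref{as:flat} with this $\eps$ and some $R>0$, then, for all $B\geq(\eps R)^{-2}$,
\[
\Big|\frac{\Lambda_n'(B)}n-\Theta\Big|\leq\frac\delta2+\eta.
\]
\end{theorem}

A bounded $C^1$ domain satisfies Assumption~\ref{as:flat} for every $\eps$, with $R$ depending on $\eps$. Thus \eqref{eq:constants} gives strong diamagnetism.

\begin{corollary}\label{cor:C1}
Let $\Omega$ be a bounded $C^1$ domain of $\R^2$ or $\R^3$, $\gamma\geq0$ and $n\geq1$. Then
\begin{equation}\label{eq:slopes}
\Theta-\frac\delta2\leq\liminf_{B\to+\infty}\frac{\Lambda_n'(B)}n\leq\limsup_{B\to+\infty}\frac{\Lambda_n'(B)}n\leq\Theta+\frac\delta2.
\end{equation}
In particular, $\lambda_1$ and $\Lambda_n$ are strictly increasing for $B$ large enough.
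\end{corollary}

\begin{remark}[Uniformity]
If $\Omega$ satisfies the interior and exterior ball conditions with radius $R_0$, then Assumption~\ref{as:flat} holds with $R=c\eps R_0$, where $c$ is universal. Hence there is a universal constant $C$ such that the lowest Neumann eigenvalue increases on $[CR_0^{-2},+\infty)$, whatever the size and the topology of $\Omega$. This appears to be new in dimension two as well. Our proof does not give a numerical value of $C$.
\end{remark}

\begin{remark}[Optimality]
Let $\gamma=0$. For the unit disc \cite{FH07} and the unit ball \cite{FP11},
\[
\lambda_1(B)=\Theta B+r_1(B)+\delta\operatorname{dist}\big(\tfrac B2+r_2(B),\Z\big)^2+o(1),
\]
where $r_1$ and $r_2$ are linear combinations of powers $B^a$ with $0\leq a<1$. Consider difference quotients on short intervals on either side of the points where the distance equals $\frac12$. They show that both outer inequalities in \eqref{eq:slopes} are equalities for $n=1$. For the generic domains of \cite{FH09}, more is known: $\lambda_1'(B)$ tends to $\Theta$.
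\end{remark}

\subsection{An inequality for the current}

The derivative of an eigenvalue is expressed through the current
\[
j_u=\Re\big(\bar u\,(-i\nabla-B\F)u\big).
\]
For a Lipschitz map $Y$ whose first two components are $Y_1,Y_2:\Omega\to\R$, we set
\[
\F_Y=\tfrac12(Y_1\nabla Y_2-Y_2\nabla Y_1).
\]

\begin{proposition}\label{prop:current}
Let $\Omega$ be a bounded Lipschitz domain, $B>0$, and let $u_1,\dots,u_n$ be orthonormal e eigenfunctions associated with $\lambda_1(B),\dots,\lambda_n(B)$. Set $\rho=\sum|u_k|^2$ and $j=\sum j_{u_k}$. Then, for every Lipschitz map $Y$,
\begin{equation}\label{eq:current}
\Big|2\int_\Omega j\cdot\F_Y\Big|\leq\frac12\int_\Omega\rho\,\big(|\nabla Y_1|^2+|\nabla Y_2|^2\big).
\end{equation}
\end{proposition}

The proof runs the rank-one reduction of \cite{BFRV} backwards. There, a projector $\Pi=\ell^*\ell$ is imposed by the operator $H$, and one studies $\ell H\ell^*$. Here we choose the projector so that its Berry connection is proportional to $\F_Y$, and we use $\ell^*$ to build trial states.

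Two special cases of \eqref{eq:current} are classical. When $|Y|=1$, it is Bloch's bound on persistent currents \cite{Bohm}. When $Y(x)=x$ and $\gamma=0$, it reads $|\lambda_1'|\leq1$, which is a form of Lieb's inequality for constant fields \cite{AHS}. The new point is to let $Y$ flatten the boundary layer onto the boundary. This divides the right-hand side by two and leaves a local term equal to $\Theta$, and one concludes because $\Theta>\frac12$. Optimizing $Y$ inside the layer then replaces $\frac12$ by $\frac\delta2$.

\subsection{Application to the third critical field}

For $\Omega\subset\R^3$ and $\kappa,H>0$, the Ginzburg--Landau functional is
\[
\mathscr G_{\kappa,H}(\psi,\mathbf A)=\int_\Omega|(-i\nabla-\kappa H\mathbf A)\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4+\kappa^2H^2\int_{\R^3}|\operatorname{curl}(\mathbf A-\F)|^2,
\]
where $\psi\in H^1(\Omega)$ and $\mathbf A-\F\in\dot H^1(\R^3)$ is divergence free.

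\begin{theorem}\label{thm:GL}
Let $\Omega\subset\R^3$ be smooth, bounded and simply connected, with connected boundary. For $\kappa$ large enough, the equation $\lambda_1(\kappa H)=\kappa^2$, with $\gamma=0$, has a unique solution $H_{C_3}(\kappa)$. Moreover, $\mathscr G_{\kappa,H}$ has a minimizer with $\psi\neq0$ if and only if $H<H_{C_3}(\kappa)$.
\end{theorem}

\subsection{Application to domains with edges and to convex domains}

In Corollary~\ref{cor:C1}, one cannot replace $C^1$ by Lipschitz, even for a contractible domain. With $r^2=x_1^2+x_2^2$, consider
\[
\Omega_\alpha=\big\{|r^2-1|<2\alpha(1-|x_3|)\big\}\cup\big\{r<1,\ |x_3|<\tfrac14\big\}\subset\R^3.
\]
This is a wheel whose rim has two sharp circular edges. For small $\alpha$, it is Lipschitz, piecewise smooth and homeomorphic to a ball.

\begin{theorem}\label{thm:edge}
Let $\gamma=0$ and $\Omega=\Omega_\alpha$, with $\alpha>0$ small enough. For every large integer $k$, the function $\lambda_1$ is strictly decreasing on $[2k-\frac34,2k-\frac14]$.
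\end{theorem}

Thus a constant field can produce Little--Parks oscillations at arbitrarily high intensity in a sample without holes: the set $\{H>0:\lambda_1(\kappa H)<\kappa^2\}$ is disconnected for arbitrarily large $\kappa$.

Our last result is not asymptotic.

\begin{theorem}\label{thm:convex}
Let $\gamma=0$ and let $\Omega\subset\R^2$ be bounded and convex. Then the function $B\mapsto(B-\lambda_1(B))/B^2$ is non-increasing on $(0,+\infty)$. Equivalently,
\[
\forall B>0,\qquad\lambda_1'(B)\geq\frac{2\lambda_1(B)}B-1.
\]
\end{theorem}

In particular, $\lambda_1$ increases wherever $\lambda_1(B)>B/2$. We do not know whether it increases on all of $(0,+\infty)$ for every convex domain.

\subsection{Overview of the article}

Section~\ref{sec:main} contains the proofs of Proposition~\ref{prop:current} and Theorem~\ref{thm:main}. Theorems~\ref{thm:GL}, \ref{thm:edge} and \ref{thm:convex} are proved in Section~\ref{sec:appl}. Appendix~\ref{app} collects the facts on the de Gennes operator that we use, and determines the best profile for $Y$.

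\section{Strong diamagnetism}\label{sec:main}

\subsection{The current and the flux}

\subsubsection{Proof of Proposition~\ref{prop:current}}

Let $\Phi=(\Phi_1,\Phi_2):\Omega\to\C^2$ be Lipschitz with $|\Phi|=1$. It spans a family of rank-one projectors, with Berry connection $\mathbf a=\Im\sum_p\bar\Phi_p\nabla\Phi_p$. Since $\Re\sum_p\bar\Phi_p\nabla\Phi_p=0$, we have, for all $u\in H^1(\Omega)$,
\begin{equation}\label{eq:berry}
\sum_pQ_B(\Phi_pu)=Q_B(u)+\int_\Omega2j_u\cdot\mathbf a+|\nabla\Phi|^2|u|^2.
\end{equation}
We complete $(u_k)_{k\leq n}$ into an orthonormal basis of eigenfunctions $(u_l)_{l\geq1}$, and we set
\[
m_l=\sum_p\sum_{k\leq n}|\langle u_l,\Phi_pu_k\rangle|^2.
\]
By Bessel's inequality, $m_l\leq\sum_p\|\bar\Phi_pu_l\|^2=1$. By Parseval's identity, $\sum_lm_l=n$. Therefore
\[
\sum_p\sum_{k\leq n}Q_B(\Phi_pu_k)=\sum_lm_l\lambda_l(B)\geq\Lambda_n(B),
\]
and \eqref{eq:berry} gives
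\begin{equation}\label{eq:stab}
\int_\Omega2j\cdot\mathbf a+\rho|\nabla\Phi|^2\geq0.
\end{equation}
Now take $\varphi=Y_1\pm iY_2$ and $\Phi=\big((1-s^2|\varphi|^2)^{1/2},s\varphi\big)$, with $s>0$ small. Then $\mathbf a=\pm2s^2\F_Y$ and $|\nabla\Phi|^2=s^2|\nabla\varphi|^2+\cO(s^4)$. Dividing \eqref{eq:stab} by $s^2$ and letting $s\to0$, we get \eqref{eq:current}. \qed

\subsubsection{Removing the flux}

The forms $Q_B$ are a holomorphic family of type (B) in the sense of \cite[Chapter VII]{Kato}. On each side of a given $B$, the $n$ lowest eigenvalues are thus given by $n$ analytic branches. Hence, for each one-sided derivative, there is a family $u_1,\dots,u_n$ as in Proposition~\ref{prop:current} such that
\begin{equation}\label{eq:FH}
\Lambda_n'(B)=-2\int_\Omega j\cdot\F+\frac\gamma{2\sqrt B}\int_{\partial\Omega}\rho.
\end{equation}
Moreover, if $\chi$ is real and Lipschitz, we may test the eigenvalue equation with $\chi u_k$ and take the imaginary part. This gives
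\begin{equation}\label{eq:div}
\int_\Omega j\cdot\nabla\chi=0.
\end{equation}

A dilation shows that $\lambda_k(\Omega,sB)=B\lambda_k(\sqrt B\,\Omega,s)$. Thus $\Lambda_n'(B)$ equals the derivative at $1$ for the domain $\sqrt B\,\Omega$. \emph{In the rest of this section, we take $B=1$ and we suppose that Assumption~\ref{as:flat} holds with $R=1/\eps$.} We write $Q=Q_1$ and $P=-i\nabla-\F$.

Let $(e_k)$ be the canonical basis of $\R^d$. For a Lipschitz map $Z:\Omega\to\R^d$, we introduce the quadratic forms
\begin{equation}\label{eq:W}
W_\pm(u)=\frac\gamma2\int_{\partial\Omega}|u|^2-2\int_\Omega j_u\cdot(Z^\perp-\F_Z)\pm\frac12\sum_{k=1}^2\int_\Omega|e_k-\nabla Z_k|^2|u|^2.
\end{equation}
They no longer contain the potential $\F$, which is large on the dilated domain, except through $j_u$.

\begin{lemma}\label{lem:flux}
For every $Z$, the family appearing in \eqref{eq:FH} satisfies
\[
\sum_{k\leq n}W_-(u_k)\leq\Lambda_n'(1)\leq\sum_{k\leq n}W_+(u_k).
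\]
\end{lemma}

\begin{proof}
Let $Y(x)=x-Z(x)$. Expanding the definition of $\F_Y$, we find
\[
\F=\F_Y+Z^\perp-\F_Z+\tfrac12\nabla(x_1Z_2-x_2Z_1).
\]
We insert this in \eqref{eq:FH}. The gradient disappears by \eqref{eq:div}, and the term containing $\F_Y$ is bounded by \eqref{eq:current}.
\end{proof}

\subsection{The half-space models}

We fix $\eta>0$, a sign $\pm$, and the corresponding function $b\in C_c^\infty([0,+\infty))$ given by Lemma~\ref{lem:profile}. Until the end of this section, the constants $C$ depend only on $\gamma$, $n$, $\eta$ and $b$.

For a unit vector $\nu$, let $t=x\cdot\nu$ and $c=|\nu^\perp|\in[0,1]$. The field is tangent to the plane $\{t=0\}$ when $c=1$. We denote by $q_\nu$ and $w_\nu$ the forms $Q$ and $W_\pm$ on the half-space $\{t>0\}$, with $Z=b(t)\nu$. Here $\F_Z=0$, so that
\[
w_\nu(u)=\frac\gamma2\int_{t=0}|u|^2-2\int_{t>0}b\,j_u\cdot\nu^\perp\pm\int_{t>0}\Big(1-c^2b'+\frac{c^2}2b'^2\Big)|u|^2.
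\]
The next lemma says that $w_\nu$ is almost constant on normalized states of almost minimal energy.

\begin{lemma}\label{lem:half}
For all $\nu$ and all compactly supported $u\in H^1(\{t>0\})$, we have $q_\nu(u)\geq\Theta\|u\|^2$ and
\begin{equation}\label{eq:half}
\big|w_\nu(u)-(\Theta\pm\tfrac\delta2)\|u\|^2\big|\leq3\eta\|u\|^2+C\big(q_\nu(u)-\Theta\|u\|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: one-dimensional forms.} For $\sigma\in\R$ and $c\in[0,1]$, we set
\begin{align*}
q_{c,\sigma}(v)&=\gamma|v(0)|^2+\int_0^\infty|v'|^2+(ct-\sigma)^2|v|^2,\\
w_{c,\sigma}(v)&=\frac\gamma2|v(0)|^2+\int_0^\infty\Big(2cb\,(ct-\sigma)\pm\big(1-c^2b'+\tfrac{c^2}2b'^2\big)\Big)|v|^2.
\end{align*}
Clearly $|w_{c,\sigma}(v)|\leq C(q_{c,\sigma}(v)+\|v\|^2)$. For $c>0$, the change of variable $t\mapsto\sqrt c\,t$ turns the Robin parameter into $\gamma/\sqrt c\geq\gamma$. Hence
\begin{equation}\label{eq:1d}
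q_{c,\sigma}(v)\geq c\,\mu(\sigma/\sqrt c)\|v\|^2\geq c\Theta\|v\|^2.
\end{equation}

Let $f$ be the positive normalized ground state of $q_{1,\sigma_0}$, and let $w^0=w_{1,\sigma_0}(f)$. By Lemma~\ref{lem:profile}, $|w^0-(\Theta\pm\frac\delta2)|\leq\eta$. We claim that there exist $c_0<1$ and $C_0$ such that, for all $c\in[c_0,1]$, $\sigma$ and $v$,
\begin{equation}\label{eq:claim}
\big|w_{c,\sigma}(v)-w^0\|v\|^2\big|\leq\eta\|v\|^2+C_0\big(q_{c,\sigma}(v)-c\Theta\|v\|^2\big).
\end{equation}
Otherwise, there are $c_k\to1$, $\sigma_k\in\R$ and normalized $v_k$ such that
\[
|w_{c_k,\sigma_k}(v_k)-w^0|>\eta+k\big(q_{c_k,\sigma_k}(v_k)-c_k\Theta\big).
\]
The upper bound on $|w_{c,\sigma}|$ forces $q_{c_k,\sigma_k}(v_k)\to\Theta$. By \eqref{eq:1d} and the properties of $\mu$, we get $\sigma_k\to\sigma_0$. Thus $v_k'$ and $tv_k$ are bounded in $L^2$, and a subsequence of $(v_k)$ converges in $L^2$ and locally uniformly. Its limit is a normalized minimizer of $q_{1,\sigma_0}$, hence equals $f$ up to a phase. Since $b$ has compact support, $w_{c_k,\sigma_k}(v_k)\to w^0$ along this subsequence, a contradiction. This proves \eqref{eq:claim}. We increase $c_0$ so that $C_0(1-c_0)\leq\eta$.

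\emph{Step 2: fibration.} Let $d=3$. We choose a direct orthonormal frame $(\nu,\tau,e)$ with $\nu^\perp=c\tau$, and we denote by $(t,x_\tau,y)$ the associated coordinates. Then $e_3=\nu_3\nu+ce$, so that $\F$ is gauge equivalent to $(ct-\nu_3y)\tau$. In this gauge, let $v_{y,\xi}(t)$ be the unitary Fourier transform of $u$ in $x_\tau$. With $\sigma=\xi+\nu_3y$, we have
\begin{equation}\label{eq:fiber}
q_\nu(u)=\|\partial_yu\|^2+\iint q_{c,\sigma}(v_{y,\xi})\dd y\dd\xi,\qquad w_\nu(u)=\iint w_{c,\sigma}(v_{y,\xi})\dd y\dd\xi.
\end{equation}
When $c\geq c_0$, \eqref{eq:half} follows by integrating \eqref{eq:claim}. When $d=2$, we have $c=1$ and there is no variable $y$, so the proof is complete in that case.

\emph{Step 3: tilted fields.} We use a classical argument, see \cite{LP00,HM04}. For $p\in[0,1]$, we split the potential $(ct-\nu_3y-\xi)^2$ into the fractions $p^2$ and $1-p^2$. We apply \eqref{eq:1d} to the first one, with $pc$ in place of $c$. The second one forms a harmonic oscillator with $\|\partial_yu\|^2$. This gives
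\[
q_\nu(u)\geq\big(pc\Theta+\sqrt{1-p^2}\,|\nu_3|\big)\|u\|^2.
\]
Since $\nu_3^2=1-c^2$, optimizing in $p$ yields
\[
q_\nu(u)\geq\big(1-(1-\Theta^2)c^2\big)^{1/2}\|u\|^2\geq\Theta\|u\|^2.
\]
For $c\leq c_0$, the first constant is uniformly larger than $\Theta$. In that case
\[
q_\nu(u)+\|u\|^2\leq C\big(q_\nu(u)-\Theta\|u\|^2\big),
\]
and \eqref{eq:half} follows from $|w_\nu(u)|\leq C(q_\nu(u)+\|u\|^2)$.
\end{proof}

\subsection{Localization}

We fix $T$ with $\operatorname{supp}b\subset[0,T)$ and we set $L=\eps^{-1/2}$. We take $\eps$ so small that $T\leq L$ and $10L\leq1/\eps$.

\subsubsection{Straightening the boundary}\label{sec:straight}

Let $p\in\partial\Omega$, and let $\nu,g$ be given by Assumption~\ref{as:flat}. After a translation and a change of gauge, we may assume that $p=0$. The map
\[
\Psi(y+t\nu)=y+(t+g(y))\nu
\]
preserves the Lebesgue measure. It satisfies $D\Psi=\mathrm{Id}+\cO(\eps)$ and $|\Psi(x)-x|\leq\eps|x|$.

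Let $u\in H^1(\Omega)$ be supported in $\{|x|\leq2L\}$. Then $v=u\circ\Psi$, extended by zero, belongs to $H^1(\{t>0\})$, and $\|v\|=\|u\|$. Since $|\F|\leq CL$ on the supports and $\eps L=\sqrt\eps$, we have, almost everywhere,
\begin{equation}\label{eq:pointwise}
|(Pu)\circ\Psi-Pv|\leq C\sqrt\eps\,(|Pv|+|v|).
\end{equation}
The surface measure is multiplied by $1+\cO(\eps)$. Therefore
\begin{equation}\label{eq:Qq}
|Q(u)-q_\nu(v)|\leq C\sqrt\eps\,\big(Q(u)+\|u\|^2\big).
\end{equation}

\begin{lemma}\label{lem:upper}
We have $\lambda_n(1)\leq\Theta+C\sqrt\eps$.
\end{lemma}

\begin{proof}
Let $p$ be a point where $x_1$ is minimal on $\overline\Omega$. For every unit vector $y$ orthogonal to $\nu$ and small $s>0$, the point $p+s(y+\eps\nu)$ belongs to $\overline\Omega$. Hence $y_1+\eps\nu_1\geq0$ for all such $y$, which implies $|\nu-e_1|\leq2\eps$. In particular $1-c$ and $\nu_3$ are $\cO(\eps)$.

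In the coordinates and the gauge of \eqref{eq:fiber}, consider
\[
v=e^{i\sigma_0x_\tau}f(t)\,\zeta(t/L)\,\phi(x_\tau/L,y/L).
\]
Here $\zeta$ is a fixed cutoff supported in $(-1,1)$ and equal to $1$ near $0$, and $\phi$ ranges over a fixed $n$-dimensional space of smooth functions supported in the unit ball of $\R^{d-1}$. Derivatives falling on $\zeta$ or $\phi$ produce a factor $1/L=\sqrt\eps$, and $|(1-c)t|+|\nu_3y|\leq C\sqrt\eps$ on the support of $v$. Thus $q_\nu(v)\leq(\Theta+C\sqrt\eps)\|v\|^2$. We conclude with \eqref{eq:Qq} and the min-max principle.
\end{proof}

\subsubsection{Construction of $Z$}

\begin{lemma}\label{lem:global}
There exists a Lipschitz map $Z$ such that, for all $u\in H^1(\Omega)$,
\begin{multline}\label{eq:global}
\big|W_\pm(u)-(\Theta\pm\tfrac\delta2)\|u\|^2\big|\\
\leq3\eta\|u\|^2+C\big(Q(u)-\Theta\|u\|^2\big)+C'\sqrt\eps\,\big(Q(u)+\|u\|^2\big),
\end{multline}
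where $C$ and $C'$ do not depend on $\Omega$ or $\eps$.
\end{lemma}

\begin{proof}
Let $(\chi_i)$ be a smooth real family on $\R^d$ such that $\sum\chi_i^2=1$ and $\sum|\nabla\chi_i|^2\leq CL^{-2}$, whose supports have diameter at most $L$ and bounded overlap. Let $I$ be the set of indices such that $\operatorname{supp}\chi_i$ lies at distance at most $T$ from $\partial\Omega$. For $i\in I$, we choose $p_i\in\partial\Omega$ with $\operatorname{supp}\chi_i\subset\{|x-p_i|\leq2L\}$. We denote by $\nu_i$ and $\Psi_i$ the objects of Section~\ref{sec:straight} at $p_i$, and by $t_i(x)$ the coordinate $t$ of $\Psi_i^{-1}(x)$. We define
\[
t(x)=\operatorname{dist}(x,\partial\Omega),\qquad N=\sum_{i\in I}\chi_i^2\nu_i,\qquad Z=b(t)N.
\]

Let $i\in I$, let $x\in\Omega\cap\operatorname{supp}\chi_i$, and let $x'$ be a nearest point to $x$ on $\partial\Omega$. Both $x'$ and $x-t_i(x)\nu_i$ lie on the graph that describes $\partial\Omega$ near $p_i$. Hence
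\[
t(x)\leq t_i(x)\leq(x-x')\cdot\nu_i+\eps t(x).
\]
Since $\nabla t=(x-x')/t$ almost everywhere, we get
\[
t\leq t_i\leq(1+\eps)t\qquad\text{and}\qquad|\nabla t-\nu_i|\leq\sqrt{2\eps}.
\]
On $\{t\leq T\}$, only the indices of $I$ contribute to $\sum\chi_i^2$, so that $|N-\nabla t|\leq\sqrt{2\eps}$ there. Moreover $|DN|\leq C\sqrt\eps$. Therefore, almost everywhere in $\Omega\cap\operatorname{supp}\chi_i$,
\begin{equation}\label{eq:Z}
\begin{gathered}
Z=b(t_i)\nu_i+\cO(\sqrt\eps),\qquad DZ=b'(t_i)\,\nu_i\otimes\nu_i+\cO(\sqrt\eps),\\
\F_Z=b(t)^2\F_N=\cO(\sqrt\eps).
\end{gathered}
\end{equation}

Let us check \eqref{eq:global} for each $\chi_iu$. If $i\in I$, we set $v_i=(\chi_iu)\circ\Psi_i$. By \eqref{eq:pointwise} and \eqref{eq:Z},
\[
|W_\pm(\chi_iu)-w_{\nu_i}(v_i)|\leq C\sqrt\eps\,\big(Q(\chi_iu)+\|\chi_iu\|^2\big),
\]
and we apply Lemma~\ref{lem:half} and \eqref{eq:Qq}. If $i\notin I$, then $\chi_iu$ has compact support in $\Omega$, and $Z=0$ near this support. Thus $W_\pm(\chi_iu)=\pm\|\chi_iu\|^2$. Moreover $Q(\chi_iu)\geq\|\chi_iu\|^2$, since the lowest Landau level is $1$. As $\Theta<1$, the estimate holds again. We may enlarge $C$ so that it is the same in both cases.

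It remains to sum over $i$. Since $j_{\chi_iu}=\chi_i^2j_u$, we have $\sum W_\pm(\chi_iu)=W_\pm(u)$. The localization formula gives $\sum Q(\chi_iu)\leq Q(u)+C\eps\|u\|^2$, and \eqref{eq:global} follows.
\end{proof}

\subsubsection{End of the proof of Theorem~\ref{thm:main}}

We apply \eqref{eq:global} to the eigenfunctions $u_1,\dots,u_n$ of \eqref{eq:FH}. By Lemma~\ref{lem:upper}, $Q(u_k)\leq\Theta+C\sqrt\eps$, and thus
\[
\big|W_\pm(u_k)-(\Theta\pm\tfrac\delta2)\big|\leq3\eta+C\sqrt\eps.
\]
We use this for the two signs, each with its own map $Z$. Lemma~\ref{lem:flux} gives
\[
\Big|\frac{\Lambda_n'(1)}n-\Theta\Big|\leq\frac\delta2+3\eta+C\sqrt\eps.
\]
We choose $\eps$ such that $C\sqrt\eps\leq\eta$. Since $\eta$ is arbitrary, Theorem~\ref{thm:main} is proved. \qed

\section{Applications}\label{sec:appl}

In this section $\gamma=0$, and we write $\lambda=\lambda_1$. This function is locally Lipschitz. At a point where it is differentiable, \eqref{eq:FH} holds with $n=1$ for every normalized ground state $u$. Indeed, $B'\mapsto Q_{B'}(u)-\lambda(B')$ has a minimum at $B$.

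\subsection{The third critical field}

We prove Theorem~\ref{thm:GL}. Fournais and Helffer have shown (see \cite{FH09} and \cite[Chapter 13]{FH10}) that, for $\Omega$ as in the theorem and $\kappa$ large enough, $\mathscr G_{\kappa,H}$ has a minimizer with $\psi\neq0$ if and only if $\lambda(\kappa H)<\kappa^2$. This part of their work does not use the generic assumptions.

By Corollary~\ref{cor:C1}, the continuous function $\lambda$ increases strictly to $+\infty$ on some interval $[B_0,+\infty)$. If $\kappa^2>\sup_{(0,B_0]}\lambda$, the equation $\lambda(B)=\kappa^2$ therefore has a unique solution $B_\kappa$, and $\{\lambda<\kappa^2\}=(0,B_\kappa)$. \qed

\subsection{A domain with sharp edges}

We prove Theorem~\ref{thm:edge}. Here the constants $c,C$ are independent of $\alpha\in(0,\frac18]$ and $B$. We first take $\alpha$ small, and then $B$ large depending on $\alpha$. The notation $o(1)$ refers to $B\to+\infty$.

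\subsubsection{Reduction to the meridian plane}

Let $\vartheta$ be the polar angle, and set
\[
s=\frac{r^2-1}2,\qquad z=x_3,\qquad a(z)=\alpha(1-|z|).
\]
The volume element is $\mathrm ds\dd z\dd\vartheta$. For $|z|<\frac14$, the horizontal sections of $\Omega_\alpha$ are discs of radius at least $1$. The rest of the domain is described by
\[
D=\{(s,z):\ |s|<a(z),\ \tfrac14<|z|<1\},
\]
where $\frac34\leq r^2\leq\frac54$. We denote by $\|\cdot\|_D$ the norm of $L^2(D)$.

Let $B$ be a point of differentiability of $\lambda$. By rotation invariance, there is a normalized ground state $u=(2\pi)^{-1/2}f(s,z)e^{im\vartheta}$, with $f$ real and $m\in\Z$. With $\xi=m-\frac B2$, we have
\[
Q_B(u)=\int r^2|\partial_sf|^2+|\partial_zf|^2+Vf^2,\qquad V=\frac{(Bs-\xi)^2}{r^2},
\]
and
\begin{equation}\label{eq:slope}
\lambda'(B)=\int(Bs-\xi)f^2=-\xi+B\int sf^2.
\end{equation}
We will show that the last term is small, and that $m$ is essentially the integer closest to $B/2$.

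\subsubsection{Concentration near the edges}

Consider the trial state $\zeta(\sqrt{\alpha B}\,(1-z))e^{im'\vartheta}$, where $\zeta$ is a fixed cutoff and $|m'-\frac B2|\leq\frac12$. On its support $B^2s^2\leq C\alpha B$. Hence
\begin{equation}\label{eq:small}
\lambda(B)\leq C\alpha B.
\end{equation}

On each horizontal section, we have
\begin{equation}\label{eq:section}
\int r^2|\partial_sf|^2+Vf^2\dd s\geq cB\min(1,Ba^2)\int f^2\dd s.
\end{equation}
For $|z|<\frac14$, this holds because the lowest eigenvalue of a disc of radius at least $1$ exceeds $B/2$ for large $B$. For the other sections, we cut $(-a,a)$ into intervals of a length $l$ between $\min(a,B^{-1/2})$ and twice this number. On at least half of each interval, $|Bs-\xi|\geq Bl/4$. The Poincar\'e inequality then gives, on each interval,
\[
\|f\|^2\leq Cl^2\|\partial_sf\|^2+C(Bl)^{-2}\|(Bs-\xi)f\|^2.
\]
Since $l^2\leq16(Bl)^{-2}$, \eqref{eq:section} follows.

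Let $E=e^{\sqrt B\,a(z)}$. The eigenvalue equation and \eqref{eq:small} give
\[
Q_B(Eu)=(\lambda+\alpha^2B)\|Eu\|^2\leq C\alpha B\|Eu\|^2.
\]
Since $E\leq e$ where $Ba^2\leq1$, we deduce from \eqref{eq:section} that $\|Eu\|^2\leq e^2+C\alpha\|Eu\|^2$. Thus $\|Eu\|\leq C$, and then
\begin{equation}\label{eq:agmon}
\int E^2\Big(\min(1,Ba^2)f^2+B^{-1}\big(r^2|\partial_sf|^2+Vf^2\big)\Big)\leq C\alpha.
\end{equation}
In particular, $u$ and its horizontal magnetic gradient are $\cO(B^{-\infty})$ in $L^2(\{|z|\leq\frac12\})$. Since $|s|\leq a$ on $D$, we also get
\begin{equation}\label{eq:moments}
\|s\partial_sf\|_D+\sum_{k=1}^4\|(\sqrt B\,s)^kf\|_D\leq C\sqrt\alpha,\qquad\xi^2\leq C\alpha B.
\end{equation}
The last bound comes from $|\xi|\|f\|_D\leq\|(Bs-\xi)f\|_D+B\|sf\|_D$.

\subsubsection{The odd part of the ground state}

On $D$, we split $f=f_e+f_o$ and $V=V_e+V_o$ into even and odd parts with respect to $s$. Since $r^2=1+2s$,
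\[
V_e\geq\tfrac45B^2s^2,\qquad V_o=-\frac{2s\,(B\xi+B^2s^2+\xi^2)}{1-4s^2}.
\]
By \eqref{eq:moments}, $\|sV_of\|_D\leq C\sqrt\alpha\,(1+|\xi|)$.

Let $\chi(z)$ be a cutoff with values in $[0,1]$, equal to $0$ for $|z|\leq\frac13$ and to $1$ for $|z|\geq\frac12$. We set $g=\chi f_o$. Testing the eigenvalue equation with $\chi^2f_oe^{im\vartheta}$ and using parity, we find
\begin{multline*}
\|\partial_sg\|_D^2+\|\partial_zg\|_D^2+\int_D(V_e-\lambda)g^2\\
=-\int_D\chi\,\big(2s\,\partial_sf_e\,\partial_sg+V_of_eg\big)+\|\chi'f_o\|_D^2.
\end{multline*}
Since $g$ is odd, Hardy's inequality gives $\|g/s\|_D\leq2\|\partial_sg\|_D$. Together with \eqref{eq:small} and $2B\leq s^{-2}+B^2s^2$, this shows that the left-hand side is at least $\frac12\|\partial_sg\|_D^2$ when $\alpha$ is small. The right-hand side is at most $C\sqrt\alpha\,(1+|\xi|)\|\partial_sg\|_D+o(1)$. Hence $\|\partial_sg\|_D\leq C\sqrt\alpha\,(1+|\xi|)$, and
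\[
B\Big|\int_Ds\chi^2f^2\Big|=2B\Big|\int_Ds\chi f_eg\Big|\leq2\|Bs^2f\|_D\|g/s\|_D\leq C\alpha(1+|\xi|).
\]
With \eqref{eq:slope}, we obtain
\begin{equation}\label{eq:saw}
|\lambda'(B)+\xi|\leq C\alpha(1+|\xi|).
\end{equation}

\subsubsection{End of the proof of Theorem~\ref{thm:edge}}

We apply Proposition~\ref{prop:current} with $Y=(x_1,x_2)/\max(r,\frac12)$. On $D$, we have $\F_Y=\frac12\nabla\vartheta$ and $|\nabla Y_1|^2+|\nabla Y_2|^2=r^{-2}$. The rest of the domain contributes $o(1)$. Thus
\[
\Big|\int_D\frac{Bs-\xi}{r^2}f^2\Big|\leq\frac12\int_D\frac{f^2}{r^2}+o(1)\leq\frac12+C\alpha.
\]
Since $1-r^{-2}=2sr^{-2}$, the integral on the left differs from $\lambda'(B)$ by at most $C\|sf\|_D\sqrt\lambda+o(1)\leq C\alpha$. Hence $|\lambda'(B)|\leq\frac12+C\alpha$, and \eqref{eq:saw} gives $|\xi|\leq\frac12+C\alpha<\frac58$.

If $B\in[2k-\frac34,2k-\frac14]$, this forces $m=k$ and $\xi\in[\frac18,\frac38]$. Using \eqref{eq:saw} again, we get $\lambda'(B)\leq-\frac18+C\alpha<0$ for almost every $B$ in this interval. \qed

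\subsection{Convex planar domains}

We prove Theorem~\ref{thm:convex}. For $n=1$, Proposition~\ref{prop:current} amounts to testing the minimality of $u$ with $(Y_1\pm iY_2)u$. We now add derivatives of $u$ to these test functions. The use of derivatives in convex domains is classical in stability problems, see for instance \cite{JS02}.

Assume first that $\Omega$ is smooth. Let $\bn$ be the outward normal, $\tau=\bn^\perp$, and $\varkappa\geq0$ the curvature, so that $\partial_\tau\bn=\varkappa\tau$. By dilation, it suffices to consider $B=1$. Let $u$ be the normalized ground state appearing in \eqref{eq:FH}. It is smooth up to the boundary, where $\bn\cdot Pu=0$. We have $[P_1,P_2]=i$, and we set
\[
P_\pm=P_1\mp iP_2,\qquad J=-\int_{\partial\Omega}j_u\cdot\tau,\qquad K=\int_{\partial\Omega}\varkappa|Pu|^2.
\]
The Hermitian form $\mathfrak q(v,v')=\langle Pv,Pv'\rangle-\lambda\langle v,v'\rangle$, antilinear in $v$, is non-negative. We write $\mathfrak q(v)=\mathfrak q(v,v)$.

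\subsubsection{The derivatives of $u$}

We have $\operatorname{curl}j_u=2\Im(\overline{P_1u}\,P_2u)-|u|^2$. By Stokes' formula,
\begin{equation}\label{eq:stokes}
2\Im\langle P_1u,P_2u\rangle=1-J,\qquad\text{whence}\qquad\|P_+u\|^2=\lambda+1-J.
\end{equation}
Since $[P^2,P_1]=-2iP_2$ and $[P^2,P_2]=2iP_1$, Green's formula gives
\[
\mathfrak q(P_1u)+\mathfrak q(P_2u)=4\Im\langle P_1u,P_2u\rangle+\frac12\int_{\partial\Omega}\partial_\bn|Pu|^2.
\]
We differentiate $\bn\cdot Pu=0$ along the boundary and commute the derivatives. This yields
\[
\sum_{k,l}\bn_k\tau_lP_kP_lu=i\varkappa\,\tau\cdot Pu+iu.
\]
As $Pu$ is tangent, it follows that $\frac12\partial_\bn|Pu|^2=-\varkappa|Pu|^2-j_u\cdot\tau$ on $\partial\Omega$. With \eqref{eq:stokes}, we get
\begin{equation}\label{eq:bochner}
\mathfrak q(P_+u)+\mathfrak q(P_-u)=2\big(\mathfrak q(P_1u)+\mathfrak q(P_2u)\big)=4-2J-2K.
\end{equation}

\subsubsection{End of the proof of Theorem~\ref{thm:convex}}

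Let $\varphi=x_1-ix_2$. The eigenvalue equation means that $\mathfrak q(u,\cdot)=0$. Hence
\begin{equation}\label{eq:phi}
\mathfrak q(\varphi u)=\int_\Omega|\nabla\varphi|^2|u|^2+2j_u\cdot\Im(\bar\varphi\nabla\varphi)=2+2\lambda'(1).
\end{equation}
For the same reason, for all $v\in H^1(\Omega)$,
\[
\mathfrak q(x_ku,v)=\mathfrak q(x_ku,v)-\mathfrak q(u,x_kv)=2i\langle P_ku,v\rangle+\int_{\partial\Omega}\bn_k\bar uv.
\]
On the boundary, $(\bn_1+i\bn_2)P_+u=-i\tau\cdot Pu$. Thus, by \eqref{eq:stokes},
\begin{equation}\label{eq:cross}
\Im\mathfrak q(\varphi u,P_+u)=2\|P_+u\|^2+J=2\lambda+2-J.
\end{equation}
When we combine \eqref{eq:bochner}, \eqref{eq:phi} and \eqref{eq:cross}, the boundary current $J$ cancels:
\[
0\leq\mathfrak q(\varphi u+iP_+u)+\mathfrak q(P_-u)=2\big(\lambda'(1)+1-2\lambda(1)-K\big).
\]
Since $K\geq0$, we get $\lambda'(B)\geq2\lambda(B)/B-1$ after undoing the dilation. This says that $(B-\lambda(B))/B^2$ is non-increasing.

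A general bounded convex domain is a Hausdorff limit of smooth convex ones. These have uniformly bounded extension operators on $H^1$, see \cite{Chenais}, so that $\lambda(B)$ converges for each $B$. Monotonicity passes to the limit. \qed

\appendix

\section{The de Gennes operator and the optimal profile}\label{app}

We use the following known facts, see \cite{Kachmar}, \cite[Proposition 1.1]{FLRV} and \cite[Section 3.2]{FH10}. The function $\mu$ is analytic. It tends to $+\infty$ at $-\infty$ and to $1$ at $+\infty$, and it has a unique minimum $\Theta<1$, which is non-degenerate. The positive normalized ground state $f_\sigma$ depends analytically on $\sigma$, decays exponentially, and does not vanish on $[0,+\infty)$. Finally,
\[
\Theta(\gamma)\geq\Theta(0)=0.590\ldots>\tfrac12,
\]
see \cite{BN12} for rigorous bounds on $\Theta(0)$. We write $f=f_{\sigma_0}$.

\begin{lemma}\label{lem:profile}
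We have $\delta<1$. For each sign and each $\eta>0$, there exists a real function $b\in C_c^\infty([0,+\infty))$ such that the number
\[
w^0_\pm(b)=\frac\gamma2f(0)^2+2\int_0^\infty b\,(t-\sigma_0)f^2\pm\frac12\int_0^\infty\big(1+(1-b')^2\big)f^2
\]
satisfies $|w^0_\pm(b)-(\Theta\pm\frac\delta2)|\leq\eta$.
\end{lemma}

\begin{proof}
The lowest eigenvalue of the form $\int|v'|^2+(Bt-\sigma_0)^2|v|^2+\gamma\sqrt B|v(0)|^2$ is $B\mu(\sigma_0/\sqrt B)$. Differentiating at $B=1$ and using $\mu'(\sigma_0)=0$, we get
\begin{equation}\label{eq:virial}
\frac\gamma2f(0)^2+2\int_0^\infty t(t-\sigma_0)f^2=\Theta.
\end{equation}

Let $q^0(v)=q_{1,\sigma_0}(v)-\Theta\|v\|^2$ and $\dot f=\partial_\sigma f_\sigma|_{\sigma=\sigma_0}$. The function $\dot f$ satisfies the Robin condition and
\[
\big(-\partial_t^2+(t-\sigma_0)^2-\Theta\big)\dot f=2(t-\sigma_0)f.
\]
In particular, it is not a multiple of $f$. Setting $M=\int(t-\sigma_0)f\dot f$, we get $2M=q^0(\dot f)>0$. Differentiating $\mu'(\sigma)=-2\int(t-\sigma)f_\sigma^2$ at $\sigma_0$ gives $\delta=1-2M<1$.

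For a real $k\in C_c^\infty([0,+\infty))$, we have $q^0(kf)=\int k'^2f^2$. Hence, by \eqref{eq:virial},
\[
w^0_\pm(t\mp k)=\Theta\pm\Big(\frac12+\frac12q^0(kf)-2\int_0^\infty(t-\sigma_0)f\cdot kf\Big).
\]
Since $f$ does not vanish, we may let $kf$ tend to $\dot f$ in the form domain. The parenthesis then tends to $\frac12+M-2M=\frac\delta2$. It remains to replace $t$ by $t\zeta(t/T)$, where $\zeta$ is a cutoff equal to $1$ near $0$. The resulting error tends to $0$ as $T\to+\infty$, by the decay of $f$.
\end{proof}

\end{document}
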